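\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Translated points, orderability and projective duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A projective manifold $X$ determines a contact manifold $Y$, the link of its affine cone. Suppose that $X$ is a Fano manifold of large index or an irreducible compact Hermitian symmetric space. We prove that three conditions are equivalent: every contactomorphism of $Y$ contact isotopic to the identity has a translated point; $Y$ is orderable; the dual variety of $X$ is a hypersurface.
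\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be a contactomorphism of a closed contact manifold $(Y,\ker\alpha)$, and write $\phi^*\alpha=e^g\alpha$. Following Sandon \cite{San}, we call $y\in Y$ a \textbf{translated point} of $\phi$ if $g(y)=0$ and $\phi(y)$ lies on the Reeb orbit of $y$. Following Eliashberg and Polterovich \cite{EP}, we call $Y$ \textbf{orderable} if no contractible loop of contactomorphisms is generated by a positive Hamiltonian.

We study these notions for links of cones. Let $X\subset\C P^M$ be a connected smooth projective variety of dimension $n\geq1$, with hyperplane class $H$. Let $Y\subset S^{2M+1}$ be its preimage under the Hopf map, with the restriction $\alpha$ of the standard contact form. The \textbf{dual variety} $X^\vee$ is the set of hyperplanes tangent to $X$. Our main result is the following.

\begin{thm}\label{main}
Assume one of the following.
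\begin{enumerate}
\item[(a)] $c_1(X)=NH$ for an integer $N$ with $2N\geq n+3$.
\item[(b)] $X$ is an irreducible compact Hermitian symmetric space in its minimal embedding.
\end{enumerate}
Then these conditions are equivalent.
\begin{enumerate}
\item[(i)] Every contactomorphism of $Y$ contact isotopic to the identity has a translated point with respect to $\alpha$.
\item[(ii)] $Y$ is orderable.
\item[(iii)] $X^\vee$ is a hypersurface.
\item[(iv)] $H$ is not invertible in the quantum cohomology $QH^*(X;\Z)$.
\end{enumerate}
In case (b) they fail exactly for the projective spaces, the Grassmannians $\Gr(2,2m+1)$ and the spinor tenfold.
\end{thm}

Sandon conjectured in \cite{San} that translated points exist on every closed contact manifold, in numbers analogous to those of the Arnold conjecture, and proved this for $\mathbb RP^{2n+1}$. The statement made there for spheres is not correct: Cant \cite{Cant} found contactomorphisms of $S^{2n+1}$, $n\geq1$, without translated points. The same two examples are also separated by orderability, since $\mathbb RP^{2n+1}$ is orderable \cite{Giv,EP} and $S^{2n+1}$ is not \cite{EKP}. The sphere is the link of a linear space, whose dual is not a hypersurface. Real projective space is, up to scaling the form, the link of the quadratic Veronese variety, whose dual is the discriminant hypersurface. Theorem \ref{main} shows that projective duality governs both properties well beyond these two examples.

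Hedicke and Shelukhin \cite{HS} and Mazzucchelli and Sandon \cite{MS} have suggested that orderability and the existence of translated points are closely related. A precise form of the problem is the following.

\begin{question}\label{Q}
Is a closed contact manifold orderable if and only if, for every contact form, every contactomorphism contact isotopic to the identity has a translated point?
\end{question}

We do not answer this question in general. Theorem \ref{main} settles it for two classes of links and their standard contact forms. It concerns existence only, not the number of translated points.

The closest earlier results are the following two, which we use. The first comes from Rabinowitz Floer homology; see also Albers and Kang \cite{AK}.

\begin{thm}[Bae--Kang--Kim \cite{BKK}]\label{BKK}
Let $(Y,\alpha)$ be the prequantization of a closed monotone symplectic manifold $(X,\omega)$ with integral symplectic class and minimal Chern number at least $2$. If $[\omega]$ is not invertible in $QH^*(X;\Z)$, then $Y$ is orderable, and every contactomorphism of $Y$ contact isotopic to the identity has a translated point with respect to $\alpha$.
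\end{thm}

\begin{thm}[Hedicke--Shelukhin {\cite[Corollary 1.7]{HS}}]\label{HS}
If the complement of a smooth hyperplane section of $X$ is a subcritical Stein manifold, then $Y$ is not orderable.
\end{thm}

Biran and Jerby \cite{BJ} showed that the hypothesis of Theorem \ref{HS} holds when $X^\vee$ is not a hypersurface. They also showed that the hyperplane class is then invertible in the quantum cohomology of a hyperplane section. Hedicke and Shelukhin \cite{HS} used subcritical polarizations to produce contactomorphisms without translated points as well. Thus the negative half of Theorem \ref{main} is essentially known, and we include a direct proof of what we need from it.

The new part is the converse implication (iii)$\Rightarrow$(iv), which shows that Theorems \ref{BKK} and \ref{HS} leave no gap between them in cases (a) and (b). It is false for Fano manifolds in general, and the bound in (a) is optimal for it (Remark \ref{sharp}).

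In case (a) we show, by counting lines through a point, that invertibility of $H$ passes from $X$ to a hyperplane section. If $X^\vee$ is a hypersurface, then this section contains a Lagrangian sphere, whose Floer cohomology is incompatible with invertibility. In case (b) three infinite families remain. For two of them, invertibility of $H$ would make certain sums of roots of unity into units, and Kronecker's theorem excludes this. Integer coefficients are essential here. For example, if $p$ is prime, then $H$ is invertible over $\Q$ for every Grassmannian $\Gr(k,p)$.

Section \ref{prelim} collects background material. Section \ref{without} treats the case where $X^\vee$ is not a hypersurface. Sections \ref{large} and \ref{herm} complete the proof of Theorem \ref{main} in cases (a) and (b) respectively.

\section{Preliminaries}\label{prelim}

We take $\alpha=\sum(x_jdy_j-y_jdx_j)$. The Reeb field of $Y$ is $R=iz$, so the Reeb orbits are the fibers of $\pi:Y\to X$. The contact distribution $\xi$ is the complex tangent bundle of $Y$, and $d\pi$ identifies it isometrically with $TX$, equipped with the Fubini--Study metric. A function $h$ on $Y$ generates the contact vector field
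\begin{equation}\label{field}
V=hR+\tfrac i2\nabla^\xi h,\qquad \mathcal L_V\alpha=dh(R)\,\alpha,
\end{equation}
where $\nabla^\xi$ is the gradient along $\xi$. Every Hamiltonian isotopy of $X$ lifts to an isotopy of $Y$ preserving $\alpha$.

Given $x\in X$, choose unitary coordinates in which $x=[1:0:\dots:0]$ and $X$ is locally
\begin{equation}\label{chart}
w\mapsto[1:w:F(w)],\qquad w\in\C^n,\quad F(w)=O(|w|^2).
\end{equation}
The hyperplanes tangent at $x$ are given by the nonzero linear forms $\ell$ in the last $M-n$ coordinates. Let $Q_\ell$ be the quadratic part of $\ell\circ F$. The pairs $(x,[\ell])$ form a manifold of dimension $M-1$ which maps onto $X^\vee$. The kernel of the differential of this map at $(x,[\ell])$ is isomorphic to $\ker Q_\ell$. This gives the classical alternative (see \cite{Tev}):
\begin{itemize}
\item[--] if $X^\vee$ is not a hypersurface, then every $Q_\ell$ is degenerate;
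\item[--] if $X^\vee$ is a hypersurface, then a Lefschetz pencil of hyperplane sections has a member with an ordinary double point.
\end{itemize}
In the second case the vanishing cycle is a Lagrangian sphere in a smooth hyperplane section. All smooth hyperplane sections are symplectomorphic, so each of them contains such a sphere.

Suppose now that $c_1(X)=NH$ with $N\geq2$ and $H$ primitive. Then $X$ is Fano, hence simply connected, and it is monotone with minimal Chern number $N$. Its quantum cohomology is
\[
QH^*(X;\Z)=H^*(X;\Z)\otimes\Z[q,q^{-1}],\qquad \deg q=2N.
\]
For $a\in H^{2N-2}(X;\Z)$, the divisor axiom and the grading give
\begin{equation}\label{product}
H*a=H\cup a+\langle a,\mathrm{pt}\rangle_X\,q,
\end{equation}
where $\langle a,\mathrm{pt}\rangle_X$ is the two-point genus zero Gromov--Witten invariant of degree one.

This invariant has a direct description. All lines of $X$ through a general point $x$ are free, so they form a smooth projective scheme $F_x$, which is empty or of pure dimension $N-2$ \cite[Section II.3]{Kol}. A stable map of degree one with one marked point is a line. Hence, if $P\to F_x$ is the universal line and $e:P\to X$ is the evaluation map, then
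\begin{equation}\label{lines}
\langle a,\mathrm{pt}\rangle_X=\int_Pe^*a.
\end{equation}

The hypotheses of this discussion hold in both cases of Theorem \ref{main}. In case (b) this is standard. In case (a), the index of a Fano manifold is at most $n+1<2N$ by the Kobayashi--Ochiai theorem, so $H$ is primitive. In particular Theorem \ref{BKK} gives
\begin{equation}\label{floer}
\text{(iv)}\ \Longrightarrow\ \text{(i) and (ii)}.
\end{equation}

\section{Contactomorphisms without translated points}\label{without}

This section applies to every projective manifold. The construction follows the ideas of \cite{Cant} and \cite{HS}.

\begin{prop}\label{defective}
If $X^\vee$ is not a hypersurface, then $Y$ is not orderable, and some contactomorphism of $Y$ contact isotopic to the identity has no translated point.
\end{prop}

Let $s$ be a linear form on $\C^{M+1}$, and let $\Sigma\subset X$ be the hyperplane section that it defines. The function $f=-\log(|s|^2/|z|^2)$ is exhausting and strictly plurisubharmonic on $X\smallsetminus\Sigma$. For generic $s$, the section $\Sigma$ is cut out transversally. Moreover $f$ is then a Morse function, by parametric transversality, since linear forms realize all $1$-jets at each point of $X$. It has no critical point near $\Sigma$, so it has finitely many critical points. We fix such an $s$.

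\begin{lemma}[cf. \cite{BJ}]\label{index}
If $X^\vee$ is not a hypersurface, then all critical points of $f$ have index at most $n-1$.
\end{lemma}

\begin{proof}
Use the chart \eqref{chart} at a critical point. Up to a nonzero factor, $s=1+\ell(F(w))$ for some linear form $\ell$, possibly zero. Therefore
\[
f=\text{const}+|w|^2-2\re Q_\ell(w)+O(|w|^3).
\]
After a unitary change of coordinates, $Q_\ell=\sum\lambda_jw_j^2$ with $\lambda_j\geq0$. Each nonzero $\lambda_j$ contributes at most one negative direction. Since $Q_\ell$ is degenerate, at least one $\lambda_j$ vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{defective}]
By Lemma \ref{index}, $X\smallsetminus\Sigma$ is subcritical. Theorem \ref{HS} then shows that $Y$ is not orderable.

Let $V$ be the contact vector field of $h=\re s$, and let $\psi_t$ be its flow. Put $v=\nabla^\xi h$. Since $ds$ is complex linear on $\xi$ and $ds(R)=is$, formula \eqref{field} gives
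\begin{equation}\label{flow}
V(\re s)=-\re s\,\im s,\qquad V(\im s)=(\re s)^2+\tfrac12|v|^2,\qquad \mathcal L_V\alpha=-(\im s)\,\alpha.
\end{equation}
Thus $\im s$ strictly increases along every nonconstant orbit. By transversality, $v\neq0$ wherever $s=0$. Hence the zeros of $V$ are the points with $\re s=0$ lying over critical points of $f$. They are finite in number, and $|\im s|\geq\delta$ at each of them for some $\delta>0$. It follows that every orbit converges to a zero in both time directions.

Define the compact sets
\begin{align*}
A^-&=\{y:\im s(\psi_ty)\leq-\delta\text{ for all }t\geq0\},\\
A^+&=\{y:\im s(\psi_ty)\geq\delta\text{ for all }t\leq0\}.
\end{align*}
The set $A^-$ consists of the points whose forward limit has $\im s<0$. Along the forward orbit of such a point, $|\re s|$ is nondecreasing by \eqref{flow} and tends to zero. So $A^-\subset\{\re s=0,\ \im s<0\}$. In the same way, $A^+\subset\{\re s=0,\ \im s>0\}$.

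Each of these two hypersurfaces projects diffeomorphically onto $X\smallsetminus\Sigma$, and on each of them
\[
V=\frac{\nabla^\xi|s|^2}{4\im s}.
\]
So $V$ projects to a positive multiple of $\nabla f$ on the first and of $-\nabla f$ on the second. Therefore $\pi(A^-)=\pi(A^+)$ is the union $K$ of the stable manifolds of $\nabla f$. This is a compact finite union of manifolds of dimension at most $n-1$.

As $2(n-1)<\dim_{\mathbb R}X$, parametric transversality gives a Hamiltonian diffeomorphism of $X$ which displaces $K$. Lift it to a contactomorphism $\chi$ of $Y$ which preserves $\alpha$ and is contact isotopic to the identity. Choose open neighborhoods $U^\pm$ of $A^\pm$ with
\begin{equation}\label{disjoint}
\pi(U^-)\cap\pi(\chi(U^+))=\emptyset.
\end{equation}

By \eqref{flow}, we have $\psi_t^*\alpha=e^{g_t}\alpha$ with
\[
g_t(y)=-\int_0^t\im s(\psi_uy)\,du.
\]
The orbit of any point outside $A^-$ eventually enters the forward invariant open set $\{\im s>\delta/2\}$. By compactness there is $T$ such that this happens before time $T$ for all $y\notin U^-$. For these $y$ and for $t\geq T$,
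\[
g_t(y)\leq T\max_Y|s|-\tfrac\delta2(t-T),
\]
which is negative for large $t$. Reversing time, we find that for large $t$ we also have $g_t(y)>0$ whenever $\psi_t(y)\notin U^+$.

Fix such a $t$ and set $\phi=\chi\circ\psi_t$, so that $\phi^*\alpha=e^{g_t}\alpha$. If $g_t(y)=0$, then $y\in U^-$ and $\phi(y)\in\chi(U^+)$. By \eqref{disjoint}, these two points lie on different Reeb orbits.
\end{proof}

Proposition \ref{defective} says that each of (i) and (ii) implies (iii). In view of \eqref{floer}, the equivalences in Theorem \ref{main} reduce to the implication (iii)$\Rightarrow$(iv).

\section{Translated points for Fano manifolds of large index}\label{large}

Throughout this section $c_1(X)=NH$ with $2N\geq n+3$. If $n\leq2$, then $N\geq n+1$. In that case $X$ is a linear space by the Kobayashi--Ochiai theorem, and (iii) fails. We may therefore assume that $n\geq3$, and hence that $N\geq3$. A smooth hyperplane section $\iota:\Sigma\hookrightarrow X$ satisfies $c_1(\Sigma)=(N-1)H$, and $H$ remains primitive on $\Sigma$ by the Lefschetz hyperplane theorem.

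\begin{lemma}\label{section}
If $H$ is invertible in $QH^*(X;\Z)$, then $H$ is invertible in $QH^*(\Sigma;\Z)$.
\end{lemma}

\begin{proof}
The inverse of $H$ is homogeneous of degree $-2$. So it has the form $\sum_{j\geq1}q^{-j}a_j$ with $a_j\in H^{2jN-2}(X;\Z)$. Since $4N-2>2n$, only $a=a_1$ can be nonzero. By \eqref{product},
\begin{equation}\label{inverse}
H\cup a=0,\qquad\langle a,\mathrm{pt}\rangle_X=1.
\end{equation}

By the Lefschetz hyperplane theorem and Poincar\'e duality, the Gysin map $\iota_!:H^j(\Sigma;\Z)\to H^{j+2}(X;\Z)$ is surjective for $j\geq n-1$ and bijective for $j\geq n$. As $2N-4\geq n-1$, we can write $a=\iota_!b$ with $b\in H^{2N-4}(\Sigma;\Z)$. Then $\iota_!(H\cup b)=H\cup a=0$. Since $H\cup b$ has degree $2N-2\geq n$, we obtain
\begin{equation}\label{cup}
H\cup b=0.
\end{equation}

Next we compare the invariants of $X$ and $\Sigma$. The pairs consisting of a point of $X$ and a hyperplane through it form an irreducible variety. We choose $(x,\Sigma)$ general in this variety. Then $x$ is a general point of both $X$ and $\Sigma$, so \eqref{lines} applies to both. A line through $x$ lies in $\Sigma$ exactly when its tangent direction lies in $T_x\Sigma$. By Bertini's theorem, these lines form a smooth hyperplane section $F'_x$ of $F_x\subset\mathbb P(T_xX)$.

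Let $P'\subset P$ be the universal line over $F'_x$, and let $E\subset P$ be the section which $e$ contracts to $x$. A line through $x$ that is not contained in $\Sigma$ meets $\Sigma$ only at $x$, and does so transversally. Together with the transversality of $F'_x$, this gives the equality of divisors $e^{-1}(\Sigma)=E+P'$. Hence
\[
\langle a,\mathrm{pt}\rangle_X=\int_Pe^*\iota_!b=\int_Ee^*b+\int_{P'}e^*b.
\]
The integral over $E$ vanishes, because $e$ is constant on $E$ and $b$ has positive degree. The integral over $P'$ equals $\langle b,\mathrm{pt}\rangle_\Sigma$. So $\langle b,\mathrm{pt}\rangle_\Sigma=1$. By \eqref{cup} and formula \eqref{product} for $\Sigma$, we conclude that $H*b=q$ in $QH^*(\Sigma;\Z)$.
\end{proof}

We use two standard facts about a closed connected monotone Lagrangian $S$ with minimal Maslov number $N_S\geq2$ in a closed symplectic manifold $\Sigma$; see \cite{Oh,BC}.
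\begin{itemize}
\item[--] If $N_S\geq\dim S+2$, then $HF^*(S;\Z_2)\cong H^*(S;\Z_2)\otimes\Z_2[t,t^{-1}]$, where $\deg t=N_S$.
\item[--] $HF^*(S;\Z_2)$ is a graded unital module over $QH^*(\Sigma;\Z_2)$.
\end{itemize}
Deriving restrictions on Lagrangians from the resulting periodicity is a known method, going back to Seidel \cite{Sei}; see also \cite{BC}.

\begin{prop}\label{sphere}
If $X^\vee$ is a hypersurface, then $H$ is not invertible in $QH^*(X;\Z)$.
\end{prop}

\begin{proof}
Suppose that $H$ is invertible. By Lemma \ref{section}, it is then invertible in $QH^*(\Sigma;\Z_2)$. As recalled in Section \ref{prelim}, $\Sigma$ contains a Lagrangian sphere $S$ of dimension $n-1\geq2$. This sphere is simply connected, so it is monotone with
\[
N_S=2(N-1)\geq n+1=\dim S+2.
\]
Thus $HF^j(S;\Z_2)\neq0$ exactly when $j\equiv0$ or $j\equiv n-1$ modulo $2(N-1)$.

On the other hand, multiplication by $H$ is an automorphism of $HF^*(S;\Z_2)$ of degree $2$. So $HF^2$ and $HF^4$ are nonzero. Since $2\leq n-1<2(N-1)$, the condition $HF^2\neq0$ forces $n=3$. The condition $HF^4\neq0$ then forces $N=3$.

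By the Kobayashi--Ochiai theorem, $X$ is therefore the quadric threefold. There, the cup product with $H$ is injective on $H^4(X;\Z)$, which contradicts \eqref{inverse}.
\end{proof}

This proves Theorem \ref{main} in case (a).

\begin{rmk}\label{sharp}
\upshape
Proposition \ref{sphere} fails for $2N=n+2$. The dual of $\Gr(2,5)$ has codimension $3$, so $H$ is invertible for $\Gr(2,5)$ by case (a) of Theorem \ref{main}. Apply Lemma \ref{section} with $(n,N)=(6,5)$ and then with $(n,N)=(5,4)$. It shows that $H$ is invertible for a general linear section of codimension $2$, which has $(n,N)=(4,3)$. The codimension of the dual variety drops by one at each of these two steps \cite{Tev}, so the dual of this fourfold is a hypersurface. Our methods decide neither (i) nor (ii) for its link.
\end{rmk}

\section{Translated points for Hermitian symmetric spaces}\label{herm}

The irreducible compact Hermitian symmetric spaces are listed below, together with the cases covered by Section \ref{large}. Here $\mathrm{OG}(m+1,2m+2)$ denotes one component of the variety of maximal isotropic subspaces; the spinor tenfold is the case $m=4$.
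\[
\begin{array}{l|c|c|l}
X&n&N&\text{case (a) applies}\\ \hline
\text{quadric},\ n\geq3&n&n&\text{always}\\
\text{Cayley plane}&16&12&\text{always}\\
\text{Freudenthal variety}&27&18&\text{always}\\
\Gr(k,m),\ 2k\leq m&k(m-k)&m&\text{if }k\leq2\\
\mathrm{OG}(m+1,2m+2)&m(m+1)/2&2m&\text{if }m\leq6\\
\mathrm{LG}(m,2m),\ m\geq3&m(m+1)/2&m+1&\text{never}
\end{array}
\]
We prove (iv) in all the remaining cases.

For $\mathrm{LG}(m,2m)$, the tautological bundle $\mathcal S$ satisfies $c(\mathcal S)c(\mathcal S^*)=1$. This gives $H\cup H=2c_2(\mathcal S)$. Since $N>2$, there is no quantum correction in this degree. So $H*H$ vanishes modulo $2$, and $H$ is not invertible.

For the other two families we use the following observation. After setting $q=\pm1$, the ring $QH^*(X;\Z)$ is finitely generated as an abelian group. So if $H$ is invertible, every homomorphism from this ring to $\C$ sends $H$ to an algebraic unit.

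\begin{lemma}\label{kronecker}
Let $\zeta=e^{\pi i/m}$ and $z\in\Q(\zeta)$. Suppose that $rz^j$ is an algebraic unit for some $r\in\Q$ and $j\geq1$. Then $z\neq0$ and $\arg z\in\frac{\pi}{2m}\Z$.
\end{lemma}

\begin{proof}
Put $u=rz^j$. Then $u/\bar u=(z/\bar z)^j$ is an algebraic integer. Complex conjugation commutes with the Galois group of $\Q(\zeta)$, so all conjugates of $u/\bar u$ have modulus $1$. By Kronecker's theorem $u/\bar u$ is a root of unity, and hence so is $z/\bar z=e^{2i\arg z}$. Every root of unity in $\Q(\zeta)$ is a power of $\zeta$.
\end{proof}

\begin{prop}\label{grass}
If $3\leq k\leq m/2$, then $H$ is not invertible in $QH^*(\Gr(k,m);\Z)$.
\end{prop}

\begin{proof}
Let $e_j$ and $h_j$ denote the elementary and complete symmetric polynomials in $k$ variables. By \cite{ST}, the ring is
\[
\Z[e_1,\dots,e_k,q^{\pm1}]\big/\big(h_{m-k+1},\dots,h_{m-1},\ h_m+(-1)^kq\big),
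\]
with $H=e_1$. If $z_1,\dots,z_k$ are distinct $m$-th roots of unity, then
\[
\sum_jh_j(z_1,\dots,z_k)\,T^j=\prod_l(1-z_lT)^{-1}=\frac{p(T)}{1-T^m},
\]
where $p$ has degree $m-k$ and $p(0)=1$. So these values satisfy the relations with $q=(-1)^{k+1}$.

Suppose that $H$ is invertible. Then every sum of $k$ distinct $m$-th roots of unity is a unit. If $d=\gcd(k,m)>1$, a union of $k/d$ cosets of the group of $d$-th roots of unity has sum zero. Hence $\gcd(k,m)=1$, and in particular $m>2k$.

Put $t=\pi/m$. After multiplication by a power of $e^{it}$, a set of $k+1$ consecutive $m$-th roots of unity becomes $\{e^{ijt}:j=-k,-k+2,\dots,k\}$. All these numbers have positive real part, and their sum is real. Remove $e^{it}$ if $k$ is odd and $e^{2it}$ if $k$ is even. The remaining $k$ terms sum to a unit with argument $-\beta$, where $0<\beta<\pi/2$. By Lemma \ref{kronecker}, $\beta$ is a multiple of $t/2$. We show that $\beta<t$ and $\beta\neq t/2$, which is a contradiction.

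If $k$ is odd, then
\[
\tan\beta=\frac{\sin t}{\cos t+r},\qquad r=2(\cos3t+\cos5t+\dots+\cos kt)>0.
\]
So $\beta<t$, and $\beta=t/2$ holds only if $r=1$.
\begin{itemize}
\item[--] For $k=3$, the equation $r=1$ means $m=9$, which is not coprime to $k$.
\item[--] For $k\geq5$ we have $m\geq11$, so $r>2\cos3t>1$.
\end{itemize}

If $k$ is even, then
\[
\tan\beta=\frac{\sin2t}{1+\cos2t+r},\qquad r=2(\cos4t+\cos6t+\dots+\cos kt)>0.
\]
So $\beta<t$, and $\beta=t/2$ holds only if $r=2\cos t$.
\begin{itemize}
\item[--] For $k=4$ we have $r=2\cos4t<2\cos t$.
\item[--] For $k=6$ we have $r=4\cos5t\cos t$. The equation $r=2\cos t$ then means $m=15$, which is not coprime to $k$.
\item[--] For $k\geq8$ we have $m\geq17$, so $r>4\cos5t\cos t>2\cos t$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{spinor}
If $m\geq7$, then $H$ is not invertible in $QH^*(\mathrm{OG}(m+1,2m+2);\Z)$.
\end{prop}

\begin{proof}
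By \cite{KT}, the ring is generated over $\Z[q^{\pm1}]$ by $\tau_1=H,\tau_2,\dots,\tau_m$. The relations are $\tau_m^2=q$ and
\[
\tau_j^2+2\sum_{l=1}^{j-1}(-1)^l\tau_{j+l}\tau_{j-l}+(-1)^j\tau_{2j}=0\qquad(1\leq j<m),
\]
where $\tau_j=0$ for $j>m$. Under the substitution $\tau_j=\frac12e_j(x_0,\dots,x_{m-1})$, they become
\[
e_j(x_0^2,\dots,x_{m-1}^2)=0\quad(1\leq j<m),\qquad e_m(x_0^2,\dots,x_{m-1}^2)=4q.
\]
Let $\zeta=e^{\pi i/m}$, and choose $\rho$ with $\rho^{2m}=(-1)^{m-1}4$. For any signs $\epsilon_l$, the numbers $x_l=\rho\,\epsilon_l\zeta^l$ solve these equations with $q=1$. The corresponding homomorphism sends $H$ to $\rho z/2$, where
\[
z=\sum_{l=0}^{m-1}\epsilon_l\zeta^l.
\]

Suppose that $H$ is invertible. Then a rational multiple of $z^{2m}$ is a unit, so Lemma \ref{kronecker} applies to $z$ for every choice of signs.

If $m$ is odd, then $-\zeta$ is an $m$-th root of unity different from $1$. The choice $\epsilon_l=(-1)^l$ gives $z=0$, a contradiction.

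If $m$ is even, put $t=\pi/2m$. Take $\epsilon_{m/2}=-1$ and all other signs positive. Then
\[
e^{-i(m-1)t}z=\frac1{\sin t}-2e^{it}.
\]
Since $m>6$, we have $4\sin t\cos t=2\sin(\pi/m)<1$. So the real part of the right-hand side exceeds $2\cos t$, while its imaginary part is $-2\sin t$. Its argument therefore lies strictly between $-t$ and $0$. Thus $\arg z\notin t\Z$, again a contradiction.
\end{proof}

We can now finish the proof of Theorem \ref{main}(b). The spaces covered by Section \ref{large} have already been treated. For all the others we have proved (iv). By \eqref{floer} they satisfy (i) and (ii), and by Proposition \ref{defective} they satisfy (iii). Hence the four conditions are equivalent for every irreducible compact Hermitian symmetric space. By the classification of Knop and Menzel \cite{KM}, condition (iii) fails among these spaces exactly for the projective spaces, the Grassmannians $\Gr(2,2m+1)$ and the spinor tenfold. \qed

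\begin{thebibliography}{99}

\bibitem{AK} P. Albers and J. Kang, \emph{Rabinowitz Floer homology of negative line bundles and Floer Gysin sequence}, Adv. Math. (2023).

\bibitem{BKK} J. Bae, J. Kang and S. Kim, \emph{Rabinowitz Floer homology for prequantization bundles and Floer Gysin sequence}, Math. Ann. (2024).

\bibitem{BC} P. Biran and O. Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. 13 (2009).

\bibitem{BJ} P. Biran and Y. Jerby, \emph{The symplectic topology of projective manifolds with small dual}, Int. Math. Res. Not. (2013).

\bibitem{Cant} D. Cant, \emph{Contactomorphisms of the sphere without translated points}, arXiv preprint (2022).

\bibitem{EKP} Y. Eliashberg, S. S. Kim and L. Polterovich, \emph{Geometry of contact transformations and domains: orderability versus squeezing}, Geom. Topol. 10 (2006).

\bibitem{EP} Y. Eliashberg and L. Polterovich, \emph{Partially ordered groups and geometry of contact transformations}, Geom. Funct. Anal. 10 (2000).

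\bibitem{Giv} A. Givental, \emph{Nonlinear generalization of the Maslov index}, Adv. Soviet Math. 1 (1990).

\bibitem{HS} J. Hedicke and E. Shelukhin, \emph{Non-orderability and the contact Hofer norm}, arXiv:2411.19887.

\bibitem{KM} F. Knop and G. Menzel, \emph{Duale Variet\"aten von Fahnenvariet\"aten}, Comment. Math. Helv. 62 (1987).

\bibitem{Kol} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{KT} A. Kresch and H. Tamvakis, \emph{Quantum cohomology of orthogonal Grassmannians}, Compos. Math. 140 (2004).

\bibitem{MS} M. Mazzucchelli and S. Sandon, \emph{On flat translated chains of contactomorphisms of $\mathbb R^{2n+1}$ and $\mathbb R^{2n}\times S^1$}, arXiv:2607.11757.

\bibitem{Oh} Y.-G. Oh, \emph{Floer cohomology, spectral sequences, and the Maslov class of Lagrangian embeddings}, Int. Math. Res. Not. (1996).

\bibitem{San} S. Sandon, \emph{A Morse estimate for translated points of contactomorphisms of spheres and projective spaces}, Geom. Dedicata 165 (2013).

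\bibitem{Sei} P. Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France 128 (2000).

\bibitem{ST} B. Siebert and G. Tian, \emph{On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math. 1 (1997).

\bibitem{Tev} E. Tevelev, \emph{Projective duality and homogeneous spaces}, Springer, 2005.

\end{thebibliography}

\end{document}
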